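\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\DeclareMathOperator{\cf}{cf}

\title{Maximal resolvability of Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy proved that regular Lindel\"of spaces of uncountable dispersion character are $\omega$-resolvable, and asked whether they are maximally resolvable. Lipin reduced this question to spaces whose size has countable cofinality, where even $\omega_1$-resolvability was unknown.

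We show that GCH implies a positive answer: every regular Lindel\"of space $X$ with $\Delta(X)>\omega$ is maximally resolvable. In particular, there is no counterexample in ZFC.

We also prove, in ZFC, that a regular Lindel\"of space $X$ is $\theta$-resolvable whenever $\Delta(X)>\beth_{\theta+1}$. Both results hold for all linearly Lindel\"of Tychonoff spaces.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{$\kappa$-resolvable} if it has $\kappa$ pairwise disjoint dense subsets. The \emph{dispersion character} $\Delta(X)$ is the least size of a non-empty open subset of $X$, and $X$ is \emph{maximally resolvable} if it is $\Delta(X)$-resolvable. These notions go back to Hewitt \cite{He} and Ceder \cite{Ce}.

Compact Hausdorff spaces are maximally resolvable. For Lindel\"of spaces some restriction is needed, since a countable crowded regular space need not be $2$-resolvable. Malykhin \cite{Ma} found a Hausdorff Lindel\"of space with $\Delta(X)>\omega$ which is not $2$-resolvable, and asked if there is a regular one. Pavlov \cite{Pa} excluded this for $\Delta(X)>\omega_1$, and Filatova \cite{Fi} for $\Delta(X)=\omega_1$. Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS15} then showed that all regular Lindel\"of spaces with $\Delta(X)>\omega$ are $\omega$-resolvable, and asked whether they are maximally resolvable.

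The closest earlier result is due to Lipin \cite{Li}. Extending the case $|X|=\omega_1$ from \cite{JSS15}, he proved maximal resolvability when $|X|=\Delta(X)$ has uncountable cofinality. He pointed out that in the remaining case, for instance when $|X|=\Delta(X)=\aleph_\omega$, it was not known whether $X$ must be $\omega_1$-resolvable.

The same cardinal is critical in the work of Soukup and Stanley \cite{SS}. They call $X$ \emph{monotonically $\kappa$-resolvable} if some function from $X$ to $\kappa$ is unbounded on every non-empty open set. For $\kappa=\omega_1$ they show that this is equivalent to being $\omega_1$-resolvable in a c.c.c.\ generic extension. They also show that, consistently, a monotonically normal $\omega$-resolvable space with $|X|=\Delta(X)=\aleph_\omega$ can lack even this weak property.

Our main result answers the question of \cite{JSS15} under GCH. From now on all spaces are Tychonoff. We write $A^\circ$ for the set of complete accumulation points of $A$. Recall that $X$ is \emph{linearly Lindel\"of} iff $A^\circ\ne\emptyset$ for each $A\subs X$ of uncountable regular size. Regular Lindel\"of spaces are Tychonoff and linearly Lindel\"of.

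\begin{theorem}\label{tm:gch}
Assume GCH, or just that there is $n<\omega$ with $2^\sigma=\sigma^+$ for all $\sigma\ge\aleph_n$. Then every linearly Lindel\"of space $X$ with $\Delta(X)>\omega$ is maximally resolvable.
\end{theorem}

The weaker hypothesis is preserved by c.c.c.\ posets of size less than $\aleph_\omega$, so the conclusion is also consistent with $\mathrm{MA}+\neg\mathrm{CH}$.

How much cardinal arithmetic does a given degree of resolvability require? Write $\nu^{+\alpha}$ for the $\alpha$th cardinal after $\nu$.

\begin{theorem}\label{tm:local}
Let $\nu$ be an uncountable cardinal with $\nu^{<\nu}=\nu$ and $2^\nu=\nu^+$. If $X$ is linearly Lindel\"of and $\nu<\Delta(X)\le|X|<\nu^{+\nu}$, then $X$ is $\nu^+$-resolvable.
\end{theorem}

If the dispersion character is large, then no extra axiom is needed.

\begin{theorem}\label{tm:zfc}
Let $\theta$ be an infinite cardinal. If $X$ is linearly Lindel\"of and $\Delta(X)>\beth_{\theta+1}$, then $X$ is $\theta$-resolvable. Consequently, a linearly Lindel\"of space with $|X|=\Delta(X)=\lambda=\beth_\lambda$ is maximally resolvable.
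\end{theorem}

We do not decide whether the conclusion of Theorem \ref{tm:gch} is provable in ZFC.

In Section \ref{sc:filt} we stratify the space so that suitable accumulation points of a sequence determine the supremum of the levels of that sequence. Coloring by the cofinality of this supremum gives Theorem \ref{tm:zfc}. Below $\aleph_\omega$ there are too few cofinalities for this. So for Theorem \ref{tm:local} we first obtain monotone resolvability, by a stepping-down argument, and then convert it to resolvability.

The use of points which lie in the closures of many disjoint small sets comes from \cite{Pa} and \cite{JSS07}. Our bookkeeping by ordinal normal forms is related to the methods of Davies \cite{Da} and Milovich \cite{Mi}. The use of eventually different functions in Section \ref{sc:down} was suggested by Shelah's argument about cofinalities in extensions which preserve a successor cardinal, see \cite[Chapter XIII]{ShPF}.

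\section{Filtrations of spaces which are not $\kappa$-resolvable}\label{sc:filt}

We use three known results. The first two are also stated in \cite[Sections 1 and 2]{JSS07}.

\begin{fact}\label{f:known}
\begin{enumerate}[(1)]
\item {\rm (El'kin \cite{El})} If every non-empty open subset of $X$ includes a non-empty $\kappa$-resolvable subspace, then $X$ is $\kappa$-resolvable.
\item {\rm (Bhaskara Rao \cite{BR})} If $\cf(\lambda)=\omega$ and $X$ is $\kappa$-resolvable for all $\kappa<\lambda$, then $X$ is $\lambda$-resolvable.
\item {\rm (Lipin \cite[Theorem 4.6]{Li})} If $X$ is linearly Lindel\"of, $|X|=\Delta(X)$ and $\cf(|X|)>\omega$, then $X$ is maximally resolvable.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lm:red}
Let $X$ be linearly Lindel\"of, $\Delta(X)>\omega$ and $\theta\le\Delta(X)$. Assume that every closed $Y\subs X$ with $|Y|=\Delta(Y)\ge\Delta(X)$ and $\cf(|Y|)=\omega$ has a non-empty $\theta$-resolvable subspace. Then $X$ is $\theta$-resolvable.
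\end{lemma}

\begin{proof}
Given a non-empty open set, take a non-empty open subset $V$ of it of minimal size, and a non-empty open $W$ with $Y=\overline W\subs V$. Then $|Y|=\Delta(Y)=|V|$. By the assumption or by Fact \ref{f:known}(3), $Y$ has a non-empty $\theta$-resolvable subspace. Apply Fact \ref{f:known}(1).
\end{proof}

For the rest of this section we assume the following.

\begin{enumerate}
\item[$(*)$] $|X|=\Delta(X)=\lambda$ and $\cf(\lambda)=\omega$. The cardinals $\mu<\kappa<\lambda$ are infinite, $\kappa$ is regular, and $X$ is not $\kappa$-resolvable. To each $Z\subs X$ a set $Z^*\subs X$ is assigned, with $|Z^*|\le|Z|+\kappa$.
\end{enumerate}

\begin{lemma}\label{lm:filt}
There are a function $r:X\to\lambda$ with fibers of size at most $\mu$ and a non-empty open set $U_0$ such that, writing $X_\alpha=\{x:r(x)<\alpha\}$, the following hold for each $\gamma<\lambda$ of cofinality $\kappa$.
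\begin{enumerate}[(a)]
\item There is $\beta<\gamma$ such that $(X_\delta\setm X_\beta)^*\subs X_\gamma$ whenever $\beta\le\delta<\gamma$.
\item For each $x\in U_0\cap X_\gamma$ there is $t(x)<\gamma$ such that $x\notin\overline A$ for all $A\in[X\setm X_{t(x)}]^{\le\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\oplus$ be the natural (Hessenberg) sum of ordinals. It is associative and strictly increasing in both arguments, and $\beta+\varepsilon\le\beta\oplus\varepsilon$. Each ordinal power $\omega^\zeta$, and so each infinite cardinal, is closed under $\oplus$. An ordinal has only finitely many representations as a natural sum of three ordinals.

Write $X=\{p_\alpha:\alpha<\lambda\}$, and enumerate each $Z^*$ in order type $|Z^*|$. We build an increasing continuous sequence $\langle X_\alpha:\alpha<\lambda\rangle$ with $X_0=\emptyset$, putting $r(x)=\alpha$ for $x\in X_{\alpha+1}\setm X_\alpha$. The set $X_{\alpha+1}$ is obtained from $X_\alpha$ as follows.
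\begin{enumerate}[(i)]
\item Go through the pairs $(x,i)\in X_\alpha\times\kappa$ with $r(x)\oplus i\oplus1=\alpha$ in some well-order. For each of them choose, if possible, a set $A_{x,i}\in[X\setm X_\alpha]^{\le\mu}$ which is disjoint from the sets chosen earlier and satisfies $x\in\overline{A_{x,i}}$. Add the points of all these sets.
\item For each triple with $\beta\oplus\varepsilon\oplus\eta=\alpha$, add the $\eta$th element of $(X_{\beta+\varepsilon}\setm X_\beta)^*$, if there is one.
\item Add $p_\alpha$.
\end{enumerate}
By induction, at most $\mu$ points are added in each step.

For $i<\kappa$ let $D_i$ be the union of the sets $A_{x,i}$ that were chosen. The $D_i$ are pairwise disjoint, so we can fix $i$ such that $U_0=X\setm\overline{D_i}$ is non-empty.

Let $\cf(\gamma)=\kappa$. Splitting off the last term of the Cantor normal form, write $\gamma=\beta+\omega^\zeta$, where $\beta+\varepsilon=\beta\oplus\varepsilon$ for all $\varepsilon\le\omega^\zeta$. Note that $\omega^\zeta\ge\kappa$.

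To check (a), let $\delta=\beta+\varepsilon$ with $\varepsilon<\omega^\zeta$. An element of $(X_\delta\setm X_\beta)^*$ has an index $\eta<\max(|\varepsilon|,\kappa)\le\omega^\zeta$. So it is added no later than in step $\beta\oplus\varepsilon\oplus\eta<\gamma$.

To check (b), let $x\in U_0\cap X_\gamma$ and $\alpha=r(x)\oplus i\oplus1$. Since $r(x)\le\beta\oplus\varepsilon$ for some $\varepsilon<\omega^\zeta$, we have $\alpha<\gamma$. As $x\notin\overline{D_i}$, no set $A_{x,i}$ could be chosen in step $\alpha$. Any $A\in[X\setm X_{\alpha+1}]^{\le\mu}$ with $x\in\overline A$ would have been a possible choice, so $t(x)=\alpha+1$ works.
\end{proof}

Fix $r$ and $U_0$ as in Lemma \ref{lm:filt}.

\begin{lemma}\label{lm:pair}
For each non-empty open $U$ there are an ordinal $\gamma<\lambda$ of cofinality $\kappa$, a closed set $F$ and an open set $G$ such that $F\subs G\subs\overline G\subs U$,
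\[
|F\cap X_\gamma|=\kappa,\quad\text{and}\quad |G\cap X_\alpha|<\kappa\ \text{ for all }\alpha<\gamma.
\]
\end{lemma}

\begin{proof}
For a non-empty open $V$ let $\gamma(V)$ be the least $\gamma$ with $|V\cap X_\gamma|\ge\kappa$. Since $|V|=\lambda$ and $\cf(\lambda)=\omega$, we have $\gamma(V)<\lambda$. Since $\kappa$ is regular and the fibers of $r$ are smaller than $\kappa$, we have $\cf(\gamma(V))=\kappa$ and $|V\cap X_{\gamma(V)}|=\kappa$.

By complete regularity there are non-empty open sets $V_n$ with $\overline{V_n}\subs V_{n+1}\subs U$ for all $n<\omega$. The ordinals $\gamma(V_n)$ do not increase, so $\gamma(V_n)=\gamma(V_{n+1})$ for some $n$. Let $\gamma$ be this ordinal, $F=\overline{V_n}$ and $G=V_{n+1}$.
\end{proof}

\begin{definition}
Let $\delta<\lambda$ be a limit ordinal. A set $b\subs X_\delta$ is a \emph{ladder at $\delta$} if $r$ is one-to-one on $b$, and $r[b]$ is a cofinal subset of $\delta$ of order type $\cf(\delta)$.
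\end{definition}

Every subset of size $\cf(\delta)$ of a ladder at $\delta$ is again a ladder at $\delta$.

\begin{lemma}\label{lm:club}
Let $\gamma,F,G$ be given by Lemma \ref{lm:pair} for some $U\subs U_0$, and let $\beta$ be as in Lemma \ref{lm:filt}(a). Let $d$ be a partial function from $X$ to the ordinals such that
\begin{equation}\label{eq:small}
|\{x\in F:d(x)\le\alpha\}|<\kappa\quad\text{for all }\alpha<\gamma.
\end{equation}
Then there is a club $C$ in $\gamma$, with $\min C>\beta$, such that for each $\delta\in C$:
\begin{enumerate}[(1)]
\item $F$ includes a ladder at $\delta$;
\item if $b\subs F$ is a ladder at $\delta$, $|b|\le\mu$, $x\in b^\circ\cap X_\gamma$ and $d(x)\le\delta$, then $d(x)=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ consist of those limit points $\delta$ of $r[F]$ with $\beta<\delta<\gamma$ such that $t(x)<\delta$ whenever $x\in F\cap X_\gamma$ and $d(x)<\delta$. This is a club by \eqref{eq:small}, and (1) is clear.

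In (2) we have $x\in F$, because $F$ is closed. If $d(x)<\delta$, then $t(x)<\delta$, so $|b\cap X_{t(x)}|<|b|$. Hence $x\in\overline{b\setm X_{t(x)}}$, contrary to the choice of $t(x)$.
\end{proof}

\section{Spaces with large dispersion character}

We need Shelah's revised GCH theorem.

\begin{fact}[{\cite{ShGCH}}]\label{f:rgch}
Let $\mu$ be an uncountable strong limit cardinal and $\sigma\ge\mu$. There is $\rho<\mu$ such that for each regular $\nu$ with $\rho\le\nu<\mu$ there is a family $\mc P\subs[\sigma]^{\le\nu}$ of size $\sigma$ such that every subset of $\sigma$ of size $\nu$ is covered by fewer than $\nu$ members of $\mc P$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{tm:zfc}]
Put $\mu=\beth_\theta$ and $\kappa=(2^\mu)^+$. By Lemma \ref{lm:red} we may assume that $|X|=\Delta(X)=\lambda$ has countable cofinality, and it suffices to find a non-empty $\theta$-resolvable subspace. Then $\lambda>\kappa$, and we may also assume that $X$ is not $\kappa$-resolvable.

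For each $Z\subs X$ fix a cardinal $\rho(Z)<\mu$ and a family $\mc P(Z)\subs[Z]^{<\mu}$ of size at most $|Z|+\mu$ such that every subset of $Z$ of regular size $\nu\in[\rho(Z),\mu)$ includes a member of $\mc P(Z)$ of size $\nu$. If $|Z|<\mu$, take all subsets of $Z$. Otherwise take all subsets of members of the families from Fact \ref{f:rgch}. Let
\[
Z^*=\bigcup\{\overline a:a\in\mc P(Z)\}.
\]
Since $|\overline a|\le2^{2^{|a|}}<\mu$ whenever $|a|<\mu$, assumption $(*)$ holds. Take $r$ and $U_0$ from Lemma \ref{lm:filt}. We show that $U_0$ is $\theta$-resolvable.

Let $d(x)$ be the least $\alpha$ such that $x\in\overline a$ for some $a\in[X_\alpha]^{<\mu}$. The cardinals $\nu_\xi=(\beth_\xi)^+$, for $\xi<\theta$, are distinct, regular, uncountable, and cofinal in $\mu$. Split $\theta$ into unbounded sets $I_i$, $i<\theta$, and put
\[
E_i=\{x\in X:\cf(d(x))=\nu_\xi\text{ for some }\xi\in I_i\}.
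\]
These sets are pairwise disjoint. Let $U\subs U_0$ be non-empty and open, and let $i<\theta$. We must find a point in $U\cap E_i$.

Take $\gamma,F,G$ from Lemma \ref{lm:pair}. If $\alpha<\gamma$, then $|G\cap X_\alpha|\le2^\mu$, and each $x\in F$ with $d(x)\le\alpha$ is in the closure of a subset of $G\cap X_\alpha$ of size less than $\mu$. There are at most $(2^\mu)^\mu\cdot\mu<\kappa$ such points. So \eqref{eq:small} holds, and we have $\beta$ and $C$ as in Lemma \ref{lm:club}.

As $\cf(\gamma)>\mu$, there is $\rho<\mu$ with $\rho(X_\varepsilon\setm X_\beta)=\rho$ for cofinally many $\varepsilon<\gamma$. Pick $\xi\in I_i$ with $\nu_\xi\ge\rho$, then $\delta\in C$ of cofinality $\nu_\xi$, and then such an $\varepsilon$ above $\delta$. The set $F\setm X_\beta$ includes a ladder at $\delta$, and this ladder includes a set $b\in\mc P(X_\varepsilon\setm X_\beta)$ of size $\nu_\xi$.

Take $x\in b^\circ$. Then $x\in(X_\varepsilon\setm X_\beta)^*\subs X_\gamma$ and $d(x)\le\delta$. By Lemma \ref{lm:club} we get $d(x)=\delta$, so $x\in U\cap E_i$.

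The second statement follows from the first and Fact \ref{f:known}(2) if $\cf(\lambda)=\omega$, and from Fact \ref{f:known}(3) otherwise.
\end{proof}

\begin{problem}
Does ZFC prove that every regular Lindel\"of space with $\Delta(X)\ge\beth_\omega$ is $\omega_1$-resolvable?
\end{problem}

\section{A stepping-down theorem for set mappings}\label{sc:down}

In this section $\nu$ is uncountable, $\nu^{<\nu}=\nu$ and $\kappa=\nu^+$. In particular, $\nu$ is regular. Note that every limit cardinal strictly between $\nu$ and $\nu^{+\nu}$ has cofinality less than $\nu$.

If $|X|>\kappa$, then no function from $X$ to $\kappa$ is unbounded on all sets of size $\kappa$. However, one function does work for all sets with the following property.

\begin{definition}
Let $S:X\to[X]^{\le\nu}$. A set $B\in[X]^\kappa$ is \emph{$S$-covered} if for every sequence $\langle B_j:j<\nu\rangle$ of members of $[B]^\kappa$ there is $x\in B$ such that $S(x)\cap B_j\ne\emptyset$ for $\nu$ many $j$.
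\end{definition}

\begin{theorem}\label{tm:down}
If $\kappa\le|X|<\nu^{+\nu}$ and $S:X\to[X]^{\le\nu}$, then there is $g:X\to\kappa$ which is unbounded on every $S$-covered set.
\end{theorem}

\begin{proof}
We may assume that $X$ is a cardinal $\lambda$. There are fewer than $\nu$ cardinals $\sigma$ with $\kappa\le\sigma<\lambda$. For each of them fix functions $f^\sigma_\alpha$, $\alpha<\sigma^+$, as follows.
\begin{itemize}
\item If $\sigma$ is singular, they are distinct functions from $\cf(\sigma)$ to $\sigma$. These exist by K\"onig's theorem.
\item If $\sigma$ is regular, they are functions from $\sigma$ to $\sigma$, any two of which agree only on a bounded set. These exist by the usual diagonal construction.
\end{itemize}
If $\sigma$ is regular and $s\in[\lambda]^{\le\nu}$, then, as $\sigma>\nu$, we can fix $\xi=\xi^\sigma(s)<\sigma$ such that the values $f^\sigma_\alpha(\xi)$ for $\alpha\in s\cap\sigma^+$ are pairwise distinct.

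For $s\in[\lambda]^{\le\nu}$ let $\Phi(s)\in[\lambda]^{\le\nu}$ consist of
\begin{enumerate}[(i)]
\item the elements of $s$;
\item all values of $f^\sigma_\alpha$, for singular $\sigma$ and $\alpha\in s\cap\sigma^+$;
\item the ordinals $\xi^\sigma(s)$ and $f^\sigma_\alpha(\xi^\sigma(s))$, for regular $\sigma$ and $\alpha\in s\cap\sigma^+$.
\end{enumerate}
For $x\in X$ put $H_0(x)=\{x\}$ and
\[
s_n(x)=H_n(x)\cup\bigcup_{y\in S(x)}H_n(y),\qquad H_{n+1}(x)=\Phi(s_n(x)).
\]
The set $H(x)=\bigcup_{n<\omega}H_n(x)$ has size at most $\nu$. So
\[
g(x)=\sup(H(x)\cap\kappa)
\]
defines a function from $X$ to $\kappa$.

Let $B$ be $S$-covered, and let $T=\bigcup_{x\in B}H(x)$. Then $|T|=\kappa$. Let $\chi\le\lambda$ be the least cardinal with $|T\cap\chi|=\kappa$. It suffices to prove that $\chi=\kappa$.

Assume that $\chi>\kappa$. Then $\chi$ is not a limit cardinal, since its cofinality would be less than $\nu$. So $\chi=\sigma^+$ with $\kappa\le\sigma<\lambda$, and $A=T\cap\sigma$ has size at most $\nu$. Fix $n$ such that
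\[
T_n=\sigma^+\cap\bigcup_{y\in B}H_n(y)
\]
has size $\kappa$. From now on we omit the superscript $\sigma$.

\medskip
\noindent{\bf Case 1.} $\sigma$ is singular.

By (ii), $f_\alpha$ maps $\cf(\sigma)$ into $A$ for each $\alpha\in T_n$. There are at most $\nu^{<\nu}=\nu$ such functions, a contradiction.

\medskip
\noindent{\bf Case 2.} $\sigma$ is regular.

For $\alpha\in T_n$ define $h_\alpha:A\to A\cup\{\sigma\}$ by letting $h_\alpha(\xi)=f_\alpha(\xi)$ if $f_\alpha(\xi)\in A$, and $h_\alpha(\xi)=\sigma$ otherwise. Write $A$ as an increasing union of sets $A_j$, $j<\nu$, each of size less than $\nu$. Call $\alpha,\alpha'\in T_n$ \emph{$j$-equivalent} if $h_\alpha$ and $h_{\alpha'}$ agree on $A_j$.

For each $j$ there are at most $\nu$ equivalence classes. So the union, over all $j<\nu$, of the classes of size at most $\nu$ has size at most $\nu$. Pick $\alpha^*\in T_n$ outside this union. The $j$-class of $\alpha^*$ has size $\kappa$ for every $j$. Hence there are pairwise disjoint sets $E_j\in[T_n]^\kappa$, $j<\nu$, such that all elements of $E_j$ are $j$-equivalent to $\alpha^*$.

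The sets $B_j=\{y\in B:H_n(y)\cap E_j\ne\emptyset\}$ have size $\kappa$. Since $B$ is $S$-covered, there are $x\in B$ and $J\in[\nu]^\nu$ such that $S(x)$ meets $B_j$ for all $j\in J$. Choose $\alpha_j\in s_n(x)\cap E_j$ for $j\in J$, and let $\xi=\xi(s_n(x))$. The values $f_{\alpha_j}(\xi)$ are pairwise distinct. By (iii), these values and $\xi$ itself belong to $H(x)\cap\sigma\subs A$.

Now take $j<k$ in $J$ with $\xi\in A_j$. Then
\[
f_{\alpha_j}(\xi)=h_{\alpha_j}(\xi)=h_{\alpha^*}(\xi)=h_{\alpha_k}(\xi)=f_{\alpha_k}(\xi),
\]
a contradiction.
\end{proof}

\section{From monotone resolvability to resolvability}

Until the end of the proof of Theorem \ref{tm:local}, $\nu$ is uncountable, $\nu^{<\nu}=\nu$ and $\kappa=\nu^+=2^\nu$. Thus $\kappa^\nu=\kappa$. We need one more combinatorial lemma.

\begin{lemma}\label{lm:classes}
For each set $Z$ with $|Z|<\nu^{+\nu}$ there is a family $\mc T(Z)\subs[Z]^\nu$ of size at most $|Z|+\kappa$, partitioned into classes, such that
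\begin{enumerate}[(1)]
\item every set in $[Z]^\nu$ includes a member of $\mc T(Z)$;
\item every class has at most $\kappa$ members and is closed under taking subsets of size $\nu$;
\item every set in $[Z]^{\le\nu}$ includes members of at most $\nu$ classes.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|Z|$. If $|Z|\le\kappa$, let $[Z]^\nu$ be the only class.

Otherwise we may assume that $Z$ is a cardinal $\sigma>\kappa$. For each $\delta<\sigma$ of cofinality $\nu$ and each class of $\mc T(\delta)$, take those members of the class which are cofinal in $\delta$ and have order type $\nu$. The non-empty families obtained in this way are the classes of $\mc T(\sigma)$. The size bound and (2) are clear.

Let $a\in[\sigma]^\nu$. Since $\cf(\sigma)\ne\nu$, the first $\nu$ elements of $a$ have a supremum $\delta<\sigma$, so (1) follows from (1) for $\delta$. The set $a$ has at most $\nu$ limit points $\delta$, so (3) follows from (3) for these ordinals.
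\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:local}]
By Lemma \ref{lm:red} we may assume that $|X|=\Delta(X)=\lambda$, where $\cf(\lambda)=\omega$ and $\kappa<\lambda<\nu^{+\nu}$, and it suffices to find a non-empty $\kappa$-resolvable subspace. Assume that there is none.

Choose $\pi(b)\in b^\circ$ for each $b\in[X]^\nu$, and let
\[
Z^*=\{\pi(b):b\in\mc T(Z)\}.
\]
Then $(*)$ holds with $\mu=\nu$. Take $r$ and $U_0$ from Lemma \ref{lm:filt}.

Let $\delta<\lambda$ have cofinality $\nu$. A \emph{bundle of height $\delta$} is a non-empty family consisting of all ladders at $\delta$ in one class of $\mc T(X_\delta)$. Each bundle has at most $\kappa$ members and is closed under taking subsets of size $\nu$. Moreover, a set $a\in[X]^{\le\nu}$ includes members of at most $\nu$ bundles. This follows from Lemma \ref{lm:classes}(3), because the heights of these bundles are limit points of $r[a]$.

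If $x$ is a complete accumulation point of a member of some bundle, choose such a bundle $\mc K(x)$ of least height, and let $d(x)$ be its height. For other points $d(x)$ is undefined. The sets
\[
Q_{\mc K}=\{x:\mc K(x)=\mc K\}
\]
are pairwise disjoint.

Call a set \emph{heavy} if it has size at least $\kappa$ and is of the form $\overline a\cap Q_{\mc K}$, where $\mc K$ is a bundle and $a\in[\bigcup\mc K]^{\le\nu}$. Each $Q_{\mc K}$ includes at most $\kappa^\nu=\kappa$ heavy sets. So, by a recursion of length $\kappa$, we can color $Q_{\mc K}$ with $\kappa$ colors in such a way that each of them gets all colors. Do this for all bundles. As $U_0$ is not $\kappa$-resolvable, some non-empty open $U_1\subs U_0$ misses a color. In particular, $U_1$ includes no heavy set.

We reach a contradiction by showing that $U_1$ is $\kappa$-resolvable. Let $Y$ be the set of points $x$ for which $d(x)$ is defined and which have an open neighborhood $W_x$ with $|W_x\cap X_{d(x)}|\le\nu$. Fix such neighborhoods, and put
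\[
S(x)=W_x\cap X_{d(x)}\ \text{ for }x\in Y,\qquad S(x)=\emptyset\ \text{ for }x\notin Y.
\]
Let $g:X\to\kappa$ be given by Theorem \ref{tm:down}. For $x\in Y$ define
\[
e(x)=\min\bigl\{\sup g[W\cap X_{d(x)}]:W\text{ is an open neighborhood of }x\bigr\}.
\]
Split $\{\zeta<\kappa:\cf(\zeta)=\nu\}$ into stationary sets $I_i$, $i<\kappa$. The sets $e^{-1}[I_i]$ are pairwise disjoint, and it remains to show that each of them meets every non-empty open $U\subs U_1$.

Fix such a $U$. Take $\gamma,F,G$ from Lemma \ref{lm:pair}, and let $B=F\cap X_\gamma$. Thus $|B|=\kappa$, and $|G\cap X_\alpha|\le\nu$ for all $\alpha<\gamma$.

\begin{claim}\label{cl:small}
The function $d$ satisfies \eqref{eq:small}.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $\alpha<\gamma$, and let $x\in F$ with $d(x)\le\alpha$. Put $\mc K=\mc K(x)$, and take $b\in\mc K$ with $x\in b^\circ$. Then $b\cap G$ has size $\nu$, so it is a member of $\mc K$ included in $G\cap X_\alpha$. Hence there are at most $\nu$ possibilities for $\mc K$.

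Moreover, $x\in\overline a\cap Q_{\mc K}$, where $a=G\cap X_\alpha\cap\bigcup\mc K$. Since $\overline a\subs\overline G\subs U_1$, the set $\overline a\cap Q_{\mc K}$ is not heavy. So each $\mc K$ accounts for at most $\nu$ points $x$.
\end{proof}

Take $\beta$ and $C$ as in Lemma \ref{lm:club}.

\begin{claim}\label{cl:exact}
If $\delta\in C$ has cofinality $\nu$ and $b\subs F$ is a ladder at $\delta$, then there is $x\in b^\circ\cap B\cap Y$ with $d(x)=\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Shrink $b\setm X_\beta$ to a member of $\mc T(X_\delta\setm X_\beta)$, and shrink this set to a member $b'$ of $\mc T(X_\delta)$. By Lemma \ref{lm:classes}(2), $b'$ is in both families. Let $x=\pi(b')$. Then $x\in b^\circ\subs F$.

Since $x\in(X_\delta\setm X_\beta)^*\subs X_\gamma$, we have $x\in B$. Since $b'$ belongs to a bundle of height $\delta$, we have $d(x)\le\delta$, and so $d(x)=\delta$ by Lemma \ref{lm:club}. Finally, the neighborhood $G$ shows that $x\in Y$.
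\end{proof}

As $U$ is arbitrary, the next claim shows that $U_1$ is monotonically $\kappa$-resolvable.

\begin{claim}\label{cl:mon}
The function $g$ is unbounded on $B$.
\end{claim}

\begin{proof}[Proof of the Claim]
We check that $B$ is $S$-covered. Let $B_j\in[B]^\kappa$ for $j<\nu$. Each $r[B_j]$ is cofinal in $\gamma$, and $\cf(\gamma)>\nu$. So we can choose $y_j\in B_j$ and $\varepsilon_j\in C$ such that $\varepsilon_j<r(y_j)<\varepsilon_k$ whenever $j<k<\nu$.

Then $\{y_j:j<\nu\}$ is a ladder at $\delta=\sup_{j<\nu}\varepsilon_j\in C$. If $x\in B$ is given by Claim \ref{cl:exact}, then $S(x)=W_x\cap X_\delta$ contains $y_j$ for $\nu$ many $j$.
\end{proof}

By Claim \ref{cl:mon}, $g$ is unbounded on $B\setm X_\alpha$ for each $\alpha<\gamma$. Hence we can choose a strictly increasing continuous sequence $\langle\delta_\zeta:\zeta<\kappa\rangle$ in $C$ and points $z_\zeta\in B$ with
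\[
\delta_\zeta\le r(z_\zeta)<\delta_{\zeta+1}\quad\text{and}\quad g(z_\zeta)\ge\zeta.
\]
The sets $G\cap X_{\delta_\zeta}$ have size at most $\nu$ and form an increasing continuous sequence. So the set of $\zeta<\kappa$ satisfying
\begin{equation}\label{eq:closed}
g[G\cap X_{\delta_\zeta}]\subs\zeta
\end{equation}
includes a club.

Given $i<\kappa$, pick $\zeta\in I_i$ satisfying \eqref{eq:closed}, and a cofinal set $L\subs\zeta$ of order type $\nu$. Then $b=\{z_\eta:\eta\in L\}$ is a ladder at $\delta_\zeta$. By Claim \ref{cl:exact} there is $x\in b^\circ\cap B\cap Y$ with $d(x)=\delta_\zeta$.

Since $G$ is a neighborhood of $x$, \eqref{eq:closed} gives $e(x)\le\zeta$. On the other hand, every neighborhood of $x$ contains $z_\eta$ for cofinally many $\eta\in L$. These points lie in $X_{d(x)}$ and satisfy $g(z_\eta)\ge\eta$, so $e(x)\ge\zeta$. Thus $x\in U$ and $e(x)=\zeta\in I_i$, as required.
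\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:gch}]
By Lemma \ref{lm:red} we may assume that $|X|=\Delta(X)=\lambda>\cf(\lambda)=\omega$. Write $\lambda=\aleph_\delta$. Our hypothesis implies that $\beth_\alpha=\aleph_\alpha$ for all infinite $\alpha$. So if $\delta=\lambda$, then Theorem \ref{tm:zfc} applies.

Assume that $\delta<\lambda$. Let $\nu=\sigma^+$, where $\sigma$ is any cardinal with $\max(|\delta|,\aleph_n)\le\sigma<\lambda$. Then $\nu^{<\nu}=\nu$, $2^\nu=\nu^+$ and
\[
\nu<\lambda=\aleph_\delta<\aleph_\nu\le\nu^{+\nu}.
\]
By Theorem \ref{tm:local}, $X$ is $\nu^+$-resolvable. These cardinals are cofinal in $\lambda$, so $X$ is $\lambda$-resolvable by Fact \ref{f:known}(2).
\end{proof}

\begin{problem}
Does ZFC prove that every regular Lindel\"of space with $|X|=\Delta(X)=\aleph_\omega$ is maximally resolvable? Is every such space at least monotonically $\omega_1$-resolvable?
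\end{problem}

The $\omega$-resolvability theorem of \cite{JSS15} needs only countable extent, while our proofs use complete accumulation points.

\begin{problem}
Does GCH imply that every regular space of countable extent and uncountable dispersion character is maximally resolvable?
\end{problem}

\end{document}
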